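# Top-quark loops and invisible Higgs decays as a probe of Yukawa-like dark-matter interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Direct production at the LHC constrains scalar dark matter–quark operators with Yukawa-like couplings only up to suppression scales of about 150 GeV. We calculate the invisible Higgs width that these operators induce through top-quark loops, keeping the full mass dependence and resumming QCD logarithms at next-to-leading order. The amplitude is dominated by a term of order $y_t^4$ that is absent from the existing estimate and raises the rate by two orders of magnitude. If the operator is the only interaction present at 1 TeV, the ATLAS limit on invisible Higgs decays requires $\Lambda>650$ GeV for a light Dirac fermion and $\Lambda>1.26$ TeV for a light complex scalar. The same loop cancels most of the direct detection amplitude.

## 1 Introduction

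The LHC can look for dark matter (DM) in two ways. It can produce a DM pair that recoils against jets or top quarks, or it can produce a Higgs boson that decays into the pair. The first strategy is the customary one for contact interactions with quarks, such as

$$
\mathcal O_s^\psi=\frac{m_q}{\Lambda_\psi^3}\,\bar qq\,\bar\psi\psi\,,\qquad 
\mathcal O_s^\phi=\frac{m_q}{\Lambda_\phi^2}\,\bar qq\,\phi^\dagger\phi\,, \tag{1}
$$

where $\psi$ is a Dirac fermion and $\phi$ a complex scalar. Haisch, Kahlhoefer and Unwin [1] showed that top-quark loops dominate the monojet signal of these operators. For $m_{\rm DM}=10$ GeV they obtained $\Lambda_\psi>148$ GeV and $\Lambda_\phi>63$ GeV. Later work added top-associated production and parton showers [2, 3], but the reach grows slowly. The projections for the high-luminosity LHC are about 230 GeV for $\Lambda_\psi$ [3] and about 150 GeV for $\Lambda_\phi$ [4].

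Top-quark loops also couple the DM pair to the Higgs boson. This is familiar for composite DM [5], and in simplified models the induced mixing is usually set to zero by hand [6]. The closest work to ours is that of Haisch, Polesello and Schulte [4]. They derived the leading-logarithmic mixing of $\mathcal O_s^\phi$ into $|H|^2\phi^\dagger\phi$ and used it to constrain $\Lambda_\phi$ from invisible Higgs decays. Crivellin and Haisch [7] had earlier studied invisible decays and direct detection from $|H|^4\bar\psi\psi$, generated in their case by gauge-boson loops. The recent anomalous-dimension matrix for fermionic DM [8] stops at dimension six and does not include $\mathcal O_s^\psi$.

In this letter we show that the operators (1) also mix into $|H|^4$ times the DM bilinear, and that this mixing controls the decay. The factor $m_h^2$ in the amplitude of [4] is replaced by $8m_t^2-m_h^2$, which is 12.6 times larger. For light DM the resulting bounds exceed those of [1] by factors of 4.4 for $\Lambda_\psi$ and 20 for $\Lambda_\phi$. They exceed the high-luminosity projections by factors of about 2.8 and 8, and the bound that follows from the formula of [4] by a factor of 3.3. We have not found the complete amplitude, or these consequences, in the literature.

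Sec. 2 defines the operators and states the assumption on which the bounds rest. In Sec. 3 we calculate the amplitude, derive the limits and examine their uncertainties. Sec. 4 deals with the relic density and direct detection. All numbers follow from the closed formulas given below.

## 2 Effective operators

Let $\chi=-\bar\psi\psi/\Lambda_\psi^3$ or $\chi=-\phi^\dagger\phi/\Lambda_\phi^2$. The gauge-invariant form of (1) multiplies each quark Yukawa coupling of the Standard Model (SM) by $1+\chi$. For the top quark,

$$
\mathcal L\supset-y\,(1+\chi)\,\bar Q\tilde Ht_R+{\rm h.c.}\;\to\;-\mathcal M\,\bar tt\,,\qquad 
\mathcal M=m_t\,(1+\chi)\Big(1+\frac hv\Big)\,, \tag{2}
$$

with $m_t=yv/\sqrt2$. We work to first order in $\chi$. The DM bilinear is then an external source, and one calculation covers both spins. The scales $\Lambda$ do not run under QCD.

The loop is logarithmically divergent, so a boundary condition is needed. As in [4, 7], we assume that **the operator under study is the only DM–SM interaction at a matching scale $M$**. In particular, the $\overline{\rm MS}$ coefficients of $\chi|H|^2$, $\chi|H|^4$ and their derivative counterparts vanish at $\mu=M$. We relax this assumption at the end of Sec. 3.

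Such a boundary condition arises, for example, from a heavy singlet $\Phi$ and a heavy doublet $\Sigma$ with the interactions $\Phi\bar\psi\psi$, $\Phi H^\dagger\Sigma$ and $\bar Q\tilde\Sigma t_R$. Tree-level exchange gives $\Sigma\propto\Phi H$ and $\Phi\propto\bar\psi\psi$. It therefore generates (2) and no Higgs portal linear in $\bar\psi\psi$.

## 3 Limits from invisible Higgs decays

We write the induced interaction as $\mathcal A(s)\,\chi h/v$, where $s$ is the squared momentum of the DM pair, and define

$$
\mathcal A(s)=-\frac{3m_t^4}{\pi^2}\,K(s)\,. \tag{3}
$$

The top-quark loop depends on $\chi$ and $h$ only through $\mathcal M$, which is the idea behind the Higgs low-energy theorems [9]. Set $\mathcal M=m_t(1+\sigma)$, with $\sigma=\chi+h/v+\chi h/v$. To second order in $\sigma$ the effective action is

$$
W=\int d^4x\,\big(-T\sigma+\tfrac12\,\sigma\,\Pi\,\sigma\big)\,.
$$

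Collecting the terms proportional to $\chi h/v$ gives $\mathcal A=\Pi-T$.

The Dirac trace in $\Pi$ equals $2\big[(k^2-m_t^2)+((k+p)^2-m_t^2)+4m_t^2-s\big]$, so the diagram reduces to two tadpoles and one scalar bubble. With $L=\ln(\mu^2/m_t^2)$, the $\overline{\rm MS}$ results are

$$
T=\frac{3m_t^4}{4\pi^2}(1+L)\,,\qquad 
\Pi(s)=\frac{3m_t^2}{8\pi^2}\Big[(s-4m_t^2)\big(L+b(s)\big)-2m_t^2(1+L)\Big]\,, \tag{4}
$$

where

$$
b(s)=-\int_0^1\!dx\,\ln\Big[1-x(1-x)\frac{s}{m_t^2}\Big]=2-2\sqrt{\tau-1}\,\arctan\frac1{\sqrt{\tau-1}}\,,\qquad \tau=\frac{4m_t^2}{s}\,.
$$

The one-loop amplitude is therefore

$$
K^{(1)}(s)=\Big(1-\frac{s}{8m_t^2}\Big)L+\frac12+\Big(\frac12-\frac{s}{8m_t^2}\Big)\,b(s)\,. \tag{5}
$$

Loops of lighter quarks change this by less than $10^{-3}$.

As a check, at $s=0$ the amplitude must equal $-(m_t\,\partial/\partial m_t)^2V$, where $V=\frac{3m_t^4}{16\pi^2}\big(L+\frac32\big)$ is the Coleman–Weinberg potential [10]. Differentiating gives $K^{(1)}(0)=L+\frac12$, in agreement with (5).

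To compare with [4] we put the logarithm in gauge-invariant form:

$$
\delta\mathcal L=\frac{3y^2L}{16\pi^2}\Big[\big|D_\mu\big((1+\chi)H\big)\big|^2-y^2(1+\chi)^4|H|^4\Big]\,.
$$

The term linear in $\chi$ contains $-\chi\,(H^\dagger D^2H+{\rm h.c.})$. We eliminate it with the equation of motion for the potential $-\frac12m_h^2|H|^2+\lambda|H|^4$. Apart from a renormalisation of (1) itself, this leaves

$$
\delta\mathcal L=\frac{3y^2L}{16\pi^2}\,\chi\Big[-m_h^2\,|H|^2+4(\lambda-y^2)\,|H|^4\Big]\,. \tag{6}
$$

The first term reproduces eq. (6.4) of [4], including its sign. The second operator is not in the basis used there. Its $y^4$ coefficient can be checked independently: for $\chi\propto|H|^2$ it yields $16\pi^2\,dC_H/d\ln\mu\supset-24y^3C_{uH}$, the known mixing in the SM effective theory [11].

Using $2\lambda v^2=m_h^2$ and $y^2v^2=2m_t^2$, the part of the bracket in (6) linear in $h$ is $-vh\,(8m_t^2-m_h^2)$. This agrees with (5), whereas the first term alone gives $-vh\,m_h^2$. The enhancement does not hinge on the $\chi h\bar tt$ vertex in (2). Dropping that vertex would only change $8m_t^2$ into $6m_t^2$.

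Since $\mathcal A\propto m_t^4$, the running of the top-quark mass matters. To all orders in QCD the loop remains a functional of $\mathcal M$, and its only divergences are proportional to $(\partial\mathcal M)^2$ and $\mathcal M^4$. Setting $\chi=0$ shows that their coefficients are those of the SM.

With $\kappa=1/(16\pi^2)$, the relevant SM terms are $3y^2\kappa+20g_s^2y^2\kappa^2$ in the Higgs anomalous dimension and $-6y^4\kappa-32g_s^2y^4\kappa^2$ in $d\lambda/d\ln\mu$ [12]. In terms of $a=\alpha_s/\pi$ they imply

$$
\frac{dW}{d\ln\mu^2}=3\kappa\int d^4x\,\Big[(1+k_2a)(\partial\mathcal M)^2-(1+k_4a)\,\mathcal M^4\Big]\,,\qquad k_2=\frac53\,,\quad k_4=\frac43\,. \tag{7}
$$

The coefficients of $\chi h/v$ in the two structures are $2\bar m^2s$ and $16\bar m^4$, where $\bar m(\mu)$ is the running mass. By our boundary condition, the physical amplitude is the loop renormalised at $\mu=M$. We evaluate (5) at $\mu=m_t\equiv\bar m(m_t)$, where $L=0$, and integrate (7) up to $M$. This gives our central formula,

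$$
K(s)=I_4-\frac{s}{8m_t^2}\,I_2+\frac12+\Big(\frac12-\frac{s}{8m_t^2}\Big)b(s)\,,\qquad 
I_n=\int_{m_t^2}^{M^2}\frac{d\mu^2}{\mu^2}\,\frac{\bar m^n(\mu)}{m_t^n}\,(1+k_na)\,. \tag{8}
$$

It is accurate to next-to-leading logarithmic order in QCD.

For six flavours, $da/d\ln\mu^2=-\frac74a^2-\frac{13}8a^3$ and $d\ln\bar m/d\ln\mu^2=-a-\frac{27}8a^2$. Hence $\bar m\propto a^{4/7}(1+\frac{137}{98}a)$. Changing the integration variable to $a$, we obtain at this order

$$
I_n=\frac{4}{7a_0}\left[\Big(1-\frac{137n}{98}a_0\Big)\frac{1-r^{p-1}}{p-1}+\Big(\frac{137n}{98}+k_n-\frac{13}{14}\Big)a_0\,\frac{1-r^p}{p}\right]. \tag{9}
$$

Here $p=4n/7$, $a_0=a(m_t)$, and $r=a(M)/a_0$ solves

$$
\frac1r=1+a_0\Big(\frac74\ln\frac{M^2}{m_t^2}-\frac{13}{14}\ln r\Big)\,.
$$

With $\beta=(1-4m_{\rm DM}^2/m_h^2)^{1/2}$, the decay widths are

$$
\Gamma(h\to\bar\psi\psi)=\frac{\mathcal A^2(m_h^2)}{v^2\Lambda_\psi^6}\,\frac{m_h\beta^3}{8\pi}\,,\qquad 
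\Gamma(h\to\phi^\dagger\phi)=\frac{\mathcal A^2(m_h^2)}{v^2\Lambda_\phi^4}\,\frac{\beta}{16\pi m_h}\,. \tag{10}
$$

ATLAS finds ${\rm BR}(h\to{\rm inv})<0.107$ at 95% confidence level (CL), assuming SM production rates [13]. These rates are unchanged at first order in $\chi$. For a SM width of 4.1 MeV the limit means $\Gamma_{\rm inv}<0.491$ MeV.

We take $m_t=163$ GeV, $m_h=125.1$ GeV, $v=246.2$ GeV and $\alpha_s(m_t)=0.1085$. Then $b(m_h^2)=0.1045$ and $3m_t^4/(\pi^2v)=8.72\times10^5\ {\rm GeV}^3$. Eq. (10) gives

$$
\Lambda_\psi>444\ {\rm GeV}\times K^{1/3}\beta^{1/2}\,,\qquad 
\Lambda_\phi>704\ {\rm GeV}\times K^{1/2}\beta^{1/4}\,, \tag{11}
$$

with $K=K(m_h^2)$. Tab. 1 shows the dependence on $M$, and Tab. 2 the dependence on the DM mass.

| $M$ [TeV] | $r$ | $I_4$ | $I_2$ | $K(m_h^2)$ | $\Lambda_\psi$ [GeV] | $\Lambda_\phi$ [GeV] | $R$ |
|---|---|---|---|---|---|---|---|
| 0.5 | 0.877 | 1.99 | 2.18 | 2.38 | 593 | 1086 | $-0.56$ |
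| 1 | 0.816 | 2.95 | 3.37 | 3.25 | 658 | 1269 | $-0.78$ |
| 2 | 0.762 | 3.75 | 4.45 | 3.97 | 703 | 1403 | $-0.96$ |
| 3 | 0.734 | 4.16 | 5.04 | 4.34 | 725 | 1466 | $-1.05$ |

*Table 1. Lower bounds at 95% CL for $m_{\rm DM}\ll m_h/2$. The quantity $R$ is defined in Sec. 4.*

| $m_{\rm DM}$ [GeV] | $\Lambda_\psi$ [GeV] | $\Lambda_\phi$ [GeV] |
|---|---|---|
| 10 | 654 | 1265 |
| 30 | 616 | 1228 |
| 50 | 510 | 1117 |
| 60 | 350 | 925 |

*Table 2. Lower bounds at 95% CL for $M=1$ TeV. The estimated theoretical errors are 3% for $\Lambda_\psi$ and 5% for $\Lambda_\phi$.*

For comparison, the formula of [4] evaluated between $m_h$ and 1 TeV corresponds to $K=0.31$. With the same data it gives $\Lambda_\phi>390$ GeV. The rate from (8) is about 110 times larger.

For a Majorana fermion or a real scalar the widths double, and the bounds rise by 12% or 19% respectively. For the operator $m_q\,\bar qq\,\bar\psi i\gamma_5\psi$, one replaces $\beta^{1/2}$ by $\beta^{1/6}$ in (11). Using the CMS limit of 0.15 [14] in place of the ATLAS one would lower the entries of Tab. 2 by 6% and 9%.

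We assess the theoretical error by computing two corrections that (8) omits. The first is the two-loop matching at $s=0$. The QCD part of the two-loop potential is $\kappa a\,m_t^4(6L^2+16L+18)$ [15]. Applying $(m_t\,\partial/\partial m_t)^2$ at $L=0$ gives $80\kappa a\,m_t^4$. Thus $\delta K=5a_0/3=0.058$, a shift of $+1.8\%$ for $M=1$ TeV.

The second is the double logarithm from the Yukawa, quartic and electroweak couplings. A constant $\chi$ simply rescales $y(M)$, so this term follows from varying the one-loop SM evolution [12]. Let $\eta$, $\rho$ and $w$ be the $\chi$-derivatives of $\ln y$, of $\lambda$ and of the logarithm of the squared Higgs mass parameter. They equal $1$, $0$ and $0$ at $\mu=M$. With a dot denoting $d/d\ln\mu$, they obey

$$
\dot\eta=9\kappa y^2\eta\,,\qquad 
\dot\rho=\kappa\big[(c+12\lambda)\rho+24y^2(\lambda-y^2)\eta\big]\,,\qquad 
\dot w=12\kappa(\rho+y^2\eta)\,,
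$$

where $c=36\lambda+12y^2-9g^2-3g'^2$.

The on-shell amplitude is $v^2m_h^2\,\partial\ln v/\partial\chi=-v^4(\rho-\lambda w)$, evaluated at $\mu=m_t$. The first iteration in $t=\ln(M/m_t)$ reproduces the logarithm in (5). The second gives the relative correction

$$
\delta_{\rm EW}=\frac{\kappa t}{2(2y^2-\lambda)}\Big[(8y^2-2\lambda)\gamma-\frac{2\dot\lambda}{\kappa}-9y^2(2y^2-\lambda)-2c\,(y^2-\lambda)\Big]\,, \tag{12}
$$

with $\gamma=\frac92y^2-\frac94g^2-\frac{17}{12}g'^2$. For $y^2=0.877$, $\lambda=0.129$, $g^2=0.42$ and $g'^2=0.128$, we have $\gamma=2.82$, $\dot\lambda/\kappa=-3.15$ and $c=11.0$. This gives $\delta_{\rm EW}=-1.4\%$ for $M=1$ TeV.

The non-QCD corrections with fewer logarithms have not been computed. Their natural size is $12\kappa y^2\approx7\%$, and we therefore assign an estimated error of 10% to $K$.

Next we examine the validity of the effective theory. The DM pair carries an invariant mass of only $m_h$, far below $M$. For a single mediator, $\Lambda_\psi^3=vM_\Phi^2/(g_qg_\psi)$, so the limit at $M_\Phi=M=1$ TeV corresponds to $g_qg_\psi\simeq0.86$. The bounds thus probe weakly coupled mediators, which the contact limits from direct production do not [3].

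For $g_q=g_\psi=1$ and vanishing portal couplings at 1 TeV, a heavy scalar mediator must have $M_\Phi\gtrsim1.1$ TeV. The ATLAS top-associated searches, which set the mixing with the Higgs boson to zero, exclude masses up to 370 GeV [16].

It remains to discuss the boundary condition. The choice of $M$ is not critical. Even $M=m_t$, which removes the logarithm and leaves only the $\overline{\rm MS}$ constant, gives 360 GeV and 520 GeV in (11).

Non-zero portal couplings at $M$ replace $K$ by $K+K_0$, and (11) then holds with $|K+K_0|$. If the mediator couples to quarks by mixing with the Higgs boson, as envisaged in [1], then $|K_0|\simeq\pi^2v^2M_\Phi^2/(3m_t^4)$. This is about 280 for $M_\Phi=1$ TeV, so the bounds become much stronger.

The bounds weaken only if $K_0$ cancels the loop. To bring the limit on $\Lambda_\psi$ down to the high-luminosity projection, the cancellation must hold to about 4%. To bring the limits down to those of [1], it must hold to 1.2% for $\psi$ and to 0.25% for $\phi$. Such a tuning cannot be excluded within the effective theory, and in that case the monojet limits still apply.

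## 4 Bounds from relic density and direct searches

The Higgs boson couples to the same combination $\sum_qm_q\bar qq$ as $\chi$ does. Higgs exchange therefore multiplies the contact amplitude by

$$
1+\frac{\mathcal A(s)}{v^2(m_h^2-s)}\,. \tag{13}
$$

The second term is of one-loop order, but it is numerically large because $y^4\gg\lambda$.

We first estimate the effect on freeze-out for scalar DM, taking $M=1$ TeV and $m_\phi\le45$ GeV. At threshold the two terms in (13) have opposite signs. By (11), each of them divided by $\Lambda_\phi^2$ is at most $1.2\times10^{-6}\ {\rm GeV}^{-2}$ in magnitude. Inserting this into the contact result $\sigma v\simeq3\sum_qm_q^2/(4\pi\Lambda_\phi^4)$ [1] gives $\sigma v\lesssim10^{-11}\ {\rm GeV}^{-2}$.

The thermal tail also reaches the Higgs pole. By detailed balance it adds at most

$$
\langle\sigma v\rangle_{\rm pole}=\frac{2\pi^2m_h^2\,\Gamma_{\rm inv}}{m_\phi^4\,T}\,\frac{\mathsf K_1(m_h/T)}{\mathsf K_2^2(m_\phi/T)}\,,
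$$

where $T$ is now the temperature and $\mathsf K_n$ are modified Bessel functions. This is below $2\times10^{-10}\ {\rm GeV}^{-2}$ for $m_\phi/T\ge15$.

Both contributions fall far short of the value of about $4\times10^{-9}\ {\rm GeV}^{-2}$ needed to avoid overproduction. Standard freeze-out through $\mathcal O_s^\phi$ thus requires $m_\phi\gtrsim45$ GeV from LHC data alone, compared with $m_\phi>1.4$ GeV in [1]. We make no claim about the resonance region just below $m_h/2$.

For scattering on nucleons we set $s=0$ in (13). In the fermionic case,

$$
\sigma_p^\psi=\frac{\mu_p^2m_p^2f^2}{\pi\Lambda_\psi^6}\,(1+R)^2\,,\qquad 
R=\frac{\mathcal A(0)}{v^2m_h^2}=-0.226\,\Big(I_4+\frac12\Big)\,, \tag{14}
$$

where $\mu_p$ is the reduced mass and $f\simeq0.30$ is the scalar form factor of the proton [3]. The same factor $(1+R)^2$ applies to scalar DM, and it is not restricted to $m_{\rm DM}<m_h/2$.

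The values of $R$ in Tab. 1 show that the interference is destructive and nearly complete. Allowing for the 10% error, the usual formula with $R=0$ overestimates the cross section by at least a factor of 4 for $M$ between 0.5 and 3 TeV. At $M=1$ TeV the factor is at least 10. The leading amplitude vanishes near $M=2.4$ TeV, although the error allows this zero to lie anywhere between about 1.6 and 4 TeV. The cancellation relies on the quark-universal form of (1) and on the boundary condition of Sec. 2.

For light DM and $M=1$ TeV, (11) and (14) give

$$
\sigma_p^\psi<1.1\times10^{-46}\ {\rm cm}^2\times(1+R)^2\,\frac{\mu_p^2}{m_p^2}\,. \tag{15}
$$

With the same $f$, the monojet limit of [1] corresponds to a prefactor of $8\times10^{-43}\ {\rm cm}^2$. The improvement is a factor of more than 7000 even before $(1+R)^2$ is taken into account.

## 5 Conclusions

Scalar DM–quark operators with Yukawa-like couplings induce an invisible Higgs width that is dominated by their mixing into $|H|^4$ times the DM bilinear. We have computed the full one-loop amplitude and resummed its QCD logarithms at next-to-leading order. For light DM and a matching scale of 1 TeV, existing data require $\Lambda_\psi>650$ GeV and $\Lambda_\phi>1.26$ TeV. These limits lie well beyond both the projected reach of direct production and the earlier Higgs-based estimate. The same loop changes the direct detection cross section by a large factor.

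The bounds apply for $m_{\rm DM}<m_h/2$ and assume that no portal coupling cancels the loop. They do not improve the limit of [1] on the pseudoscalar operator $m_q\,\bar q\gamma_5q\,\bar\psi\gamma_5\psi$, for which CP symmetry forbids the decay at this order. For that operator, and for heavier DM, monojet and top-associated searches remain the relevant LHC probes.
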